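\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cT}{\mathcal T}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Spectral characterization of structural stability]{Spectral characterization of structural stability for coupled map lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
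The theorems of Robbin, Robinson and Ma\~n\'e characterize the structurally stable diffeomorphisms of a closed manifold. We prove a counterpart, in both directions, for coupled map lattices. Let $f$ be a translation-invariant diffeomorphism of $M^{\Z^d}$ with exponentially decaying interactions, where $M$ is a closed manifold and $d\geq1$. The coupling may be arbitrarily strong. We show that $f$ is structurally stable (under Lipschitz perturbations, by uniform homeomorphisms close to the identity) if and only if the right spectrum of a single Hilbert space operator misses the unit circle. Robust shadowing and Lipschitz shadowing are equivalent to the same condition. Stable lattices are hyperbolic on the support of every space-time invariant measure, but they need not satisfy Axiom~A. The method also answers Tikhomirov's question on the structural stability of generalized hyperbolic diffeomorphisms for all maps of $\ell^p$ whose derivatives decay exponentially off the diagonal.
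\end{abstract}


\maketitle

\section{Introduction and the main result}\label{intro}

This paper concerns shadowing and structural stability for nonlinear systems with infinitely many degrees of freedom. The relation between these notions is understood for diffeomorphisms of closed manifolds and, since recently, for linear operators on Hilbert spaces. We determine it for coupled map lattices, the standard models of spatially extended dynamics (see \cite{BuSi}, \cite{PeSi}). Theorem~\ref{thm:main} contains the following statement: \emph{a lattice diffeomorphism is structurally stable exactly when the right spectrum of its evolution operator does not meet the unit circle.} We begin with the notation and definitions.

Let $M\subset\R^m$ be a closed connected smooth manifold of positive dimension, let $d\geq1$, and let $X=M^{\Z^d}$. All metric notions on $X$ refer to the distance
\[
\|x-y\|=\sup_{i\in\Z^d}|x_i-y_i|.
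\]
We also use the product topology, in which $X$ is compact, and always say so when we do. The translations of $X$ are given by $(\tau^jx)_i=x_{i+j}$. A configuration is \emph{universal} if its translates are dense in the product topology. One is obtained by placing a countable dense family of finite patterns in disjoint boxes. The unit circle is denoted by $\T$. The \emph{right spectrum} $\sigma_r(T)$ of a bounded operator $T$ consists of those $\lambda\in\mathbb C$ for which $\lambda I-T$ has no bounded right inverse.

\begin{definition}\label{def:lattice}
A map $f\colon X\to X$ is a \emph{lattice map} if it commutes with the translations, its coordinate $f_0\colon X\to M$ has a partial derivative $\partial_jf_0$ with respect to each $x_j$, the functions $f_0$ and $\partial_jf_0$ are continuous in the product topology, and, for some $C,\mu>0$,
\[
\|\partial_jf_0(x)\|\leq Ce^{-\mu|j|}\qquad\text{for all $x\in X$ and $j\in\Z^d$}.
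\]
A \emph{lattice diffeomorphism} is a bijection $f$ such that $f$ and $f^{-1}$ are lattice maps.
\end{definition}

Time-one maps of translation-invariant lattice differential equations with $C^1$ interactions of finite range are examples. For $\delta>0$, let $\cU_\delta(f)$ be the set of all maps $g\colon X\to X$ with
\[
\sup_{x\in X}\|g(x)-f(x)\|\leq\delta\qquad\text{and}\qquad\Lip(g-f)\leq\delta .
\]
This is the class of perturbations customary in infinite dimensions (see \cite{MNST}, \cite{Tik2}). They may couple arbitrary sites and need not commute with the translations.

\begin{definition}\label{def:shad}
A sequence $(x_n)_{n\in\Z}$ in $X$ is a \emph{$\delta$-pseudotrajectory} of $g\colon X\to X$ if $\|x_{n+1}-g(x_n)\|\leq\delta$ for all $n$, and a \emph{trajectory} if this holds with $\delta=0$. The map $g$ has the \emph{shadowing property} if for each $\epsilon>0$ there is $\delta>0$ such that every $\delta$-pseudotrajectory stays within $\epsilon$ of some trajectory. It has the \emph{Lipschitz shadowing property} if there is a constant $L$ such that $\epsilon=L\delta$ works for all small $\delta$. We say that $f$ has the \emph{robust shadowing property} if, for some $\delta>0$, every $g\in\cU_\delta(f)$ has the shadowing property.
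\end{definition}

\begin{definition}\label{def:ss}
A lattice diffeomorphism $f$ is \emph{structurally stable} if for each $\epsilon>0$ there is $\delta>0$ with the following property. For every $g\in\cU_\delta(f)$ there is a bijection $h\colon X\to X$, uniformly continuous together with its inverse, such that
\[
h\circ f=g\circ h\qquad\text{and}\qquad\sup_{x\in X}\|h(x)-x\|\leq\epsilon .
\]
\end{definition}

On a closed manifold the uniform continuity of a conjugacy is automatic. Here it is part of the definition. Two earlier results serve as our models.

\begin{theorem}[Pituk \cite{Pit}]\label{thm:pituk}
For an invertible operator $T$ on a complex Hilbert space, the shadowing property is equivalent to $\sigma_r(T)\cap\T=\emptyset$.
\end{theorem}

\begin{theorem}[\cite{Robb}, \cite{Robi}, \cite{Man2}, \cite{Sak}, \cite{PiTi}]\label{thm:classical}
For a $C^1$ diffeomorphism of a closed manifold, $C^1$ structural stability, $C^1$-robust shadowing and Lipschitz shadowing are each equivalent to Axiom~A together with strong transversality.
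\end{theorem}

Dragi\v cevi\'c and Pituk \cite{DrPi} extended Theorem~\ref{thm:pituk} to Banach spaces, using the surjectivity spectrum. Messaoudi \emph{et al.} \cite{MNST} proved that, for operators on Hilbert spaces, shadowing is equivalent to strong Lipschitz structural stability. For nonlinear diffeomorphisms of Banach spaces, Tikhomirov \cite{Tik1}, \cite{Tik2} introduced generalized hyperbolicity and showed that it yields semiconjugacies in both directions. He proved structural stability for an infinite product of one-dimensional Morse--Smale maps and asked whether generalized hyperbolicity always implies it. For coupled map lattices, the persistence of hyperbolic sets is well established (see \cite{PeSi}, \cite{Jia}, \cite{FLM}). We know of no earlier necessary and sufficient condition for the stability of a lattice on its whole phase space.

Let $f$ be a lattice diffeomorphism. Its derivative is given by
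\[
(Df(x)u)_i=\sum_{j\in\Z^d}\partial_jf_0(\tau^ix)\,u_{i+j}.
\]
For $x\in X$, let $\mathcal H_x$ be the complexified Hilbert space of all square summable families $v=(v_{n,i})$, indexed by $(n,i)\in\Z\times\Z^d$, with $v_{n,i}$ tangent to $M$ at $(f^nx)_i$. The \emph{evolution operator} $\cT_x$ is the bounded invertible operator on $\mathcal H_x$ defined by
\[
(\cT_xv)_{n+1}=Df(f^nx)\,v_n,\qquad n\in\Z .
\]
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $f$ be a lattice diffeomorphism and let $x^*$ be any universal configuration. The following statements are equivalent.
\begin{enumerate}
\item[\rm(i)] $f$ is structurally stable.
\item[\rm(ii)] $f$ has the robust shadowing property.
\item[\rm(iii)] $f$ has the Lipschitz shadowing property.
\item[\rm(iv)] $\sigma_r(\cT_{x^*})\cap\T=\emptyset$.
\item[\rm(v)] For every $x\in X$, the adjoint equation $\xi_n=Df(f^nx)^*\xi_{n+1}$, $n\in\Z$, has no nonzero solution with $\sup_{n,i}|\xi_{n,i}|<\infty$.
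\end{enumerate}
If they hold, there are $\delta,K,\alpha>0$ such that every $g\in\cU_\delta(f)$ admits a conjugacy $h$ which is $\alpha$-H\"older together with its inverse and satisfies $\sup\|h-\id\|\leq K\sup\|g-f\|$. If $g$ commutes with the translations, so does $h$. If $g$ is continuous in the product topology, then $h$ is a homeomorphism in that topology.
\end{theorem}

The proof is given in Sec.~\ref{sec:proof}. The necessity of (iv) rests on a feature of extended systems that has no analogue on a closed manifold. Stability forces the points of the trajectory of $x^*$ to be uniformly separated, so the remote sites act as a clock, and time-dependent perturbations can be realized by autonomous ones. (Stability under time-dependent perturbations was studied on closed manifolds by Franks \cite{Fra}.) For sufficiency, the difficulty is that $f$ need not be expansive, so shadowing trajectories are not unique. We select one by a rule which is symmetric in the two systems.

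Combining Theorems~\ref{thm:pituk} and~\ref{thm:main} reduces the nonlinear problem to linear dynamics.

\begin{theorem}\label{thm:reform}
A lattice diffeomorphism is structurally stable if and only if the Hilbert space operator $\cT_{x^*}$ has the shadowing property.
\end{theorem}

The next result describes what remains of Axiom~A.

\begin{corollary}\label{cor:measure}
Let $f$ be a structurally stable lattice diffeomorphism. Let $\nu$ be a Borel probability measure for the product topology which is invariant under $f$ and the translations. Then $\cT_x$ is hyperbolic, that is, $\sigma(\cT_x)\cap\T=\emptyset$, for every $x$ in the support of $\nu$.
\end{corollary}

The sufficiency argument also works without compactness and translation invariance. It answers Tikhomirov's question for a class containing the products and the nonlinear shifts of \cite{Tik1}, \cite{Tik2}. In the next theorem, Definitions~\ref{def:shad} and~\ref{def:ss} are read with $E$ in place of $X$. Following \cite{Tik2}, $f$ is \emph{generalized hyperbolic} if there are splittings $E=E^s_x\oplus E^u_x$ with uniformly bounded projections such that $Df(x)E^s_x\subset E^s_{f(x)}$, $Df^{-1}(x)E^u_x\subset E^u_{f^{-1}(x)}$, and $E^s$ and $E^u$ are uniformly exponentially contracted in forward and backward time, respectively. No continuity of the splitting is required.

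\begin{theorem}\label{thm:lp}
Let $E=\ell^p(\Z^d,\R^m)$ with $1\leq p\leq\infty$. Let $f$ be a $C^1$ diffeomorphism of $E$ such that $Df$ and $Df^{-1}$ are bounded and $Df$ is uniformly continuous. Suppose that each $Df(x)$ acts by a matrix with $\|Df(x)_{ij}\|\leq Ce^{-\mu|i-j|}$, where $C,\mu>0$ are independent of $x$. If $f$ is generalized hyperbolic or has the Lipschitz shadowing property, then $f$ is structurally stable.
\end{theorem}

The following example illustrates Theorem~\ref{thm:main} and shows that Corollary~\ref{cor:measure} does not extend to the nonwandering set.

\begin{example}\label{ex:front}
Let $M$ be a circle and let $a\colon M\to M$ be a $C^1$ diffeomorphism with one hyperbolic source and one hyperbolic sink, all other orbits running from the source to the sink. Take $d=1$ and
\[
f(x)_i=a(x_{i+1}),\qquad i\in\Z .
\]
The adjoint equation decouples along the lines $n+i=\text{const}$. On each line, the modulus of a solution is a multiple of $1/|(a^n)'(t)|$ for some $t\in M$. This is unbounded as $n\to-\infty$ if $t$ is the source, and as $n\to\infty$ otherwise. Hence (v) holds and $f$ is structurally stable.

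On the other hand, $x_i=a^{-i}(t)$ defines a fixed point of $f$ for every $t\in M$. If $t$ is wandering for $a$, then $Df(x)$ is a bilateral weighted shift with the eigenvalue $1$ and the exponentially decaying eigenvector $((a^{-i})'(t))_{i\in\Z}$. Thus $f$ has arcs of nonhyperbolic fixed points. Their linearizations are nonhyperbolic shifts with the shadowing property, of the kind found by Bernardes \emph{et al.} \cite{Ber} and revisited in \cite{Pit}.
\end{example}

We note two limits of these results. The necessity part of Theorem~\ref{thm:main} uses perturbations which are only Lipschitz and have infinite range. We do not know whether stability within the class of lattice maps already implies (iv), and we do not reprove Ma\~n\'e's theorem, which corresponds to $d=0$. Also, Theorem~\ref{thm:lp} does not settle Tikhomirov's question for arbitrary maps of arbitrary Banach spaces.

Sec.~\ref{sec:prelim} contains the auxiliary results. Theorem~\ref{thm:main}, Corollary~\ref{cor:measure} and Theorem~\ref{thm:lp} are proved in Sec.~\ref{sec:proof}.

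\section{Preliminaries}\label{sec:prelim}

In this section $f$ is a lattice diffeomorphism and $x^*$ is universal. We first pass to Euclidean coordinates.

Choose $r_0>0$ such that the nearest point retraction $\pi$ onto $M$ is smooth near the closed $r_0$-neighborhood $U$ of $M$. For $a\in M$, the derivative $P(a)=D\pi(a)$ is the orthogonal projection onto $T_aM$. The map $b\mapsto P(a)(b-a)$ is a chart of $M$ on a neighborhood of $a$ of uniform size. Let $\kappa_a$ be its inverse. On the ball of radius $r$ in $T_aM$, the map $u\mapsto\kappa_a(u)-a-u$ has Lipschitz constant $O(r)$, uniformly in $a$. We apply $\pi$, $P$ and $\kappa$ to configurations coordinatewise.

Put $F=f\circ\pi$ on $U^{\Z^d}$. The matrices $a_j=\partial_jF_0$ are continuous in the product topology and of size $O(e^{-\mu|j|})$. Let
\[
(A(x)u)_i=\sum_ja_j(\tau^ix)u_{i+j}.
\]
For $x\in X$ we have $A(x)=Df(x)P(x)$. If the segment from $z'$ to $z$ lies in $U^{\Z^d}$, then
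\[
F(z)-F(z')=\int_0^1A(z'+t(z-z'))(z-z')\,dt .
\]
This is clear when $z-z'$ has finite support, and the general case follows coordinatewise by dominated convergence. Consequently, for $x\in X$ and $\|u\|,\|u'\|\leq r\leq r_0$,
\begin{equation}\label{eq:taylor}
\|F(x+u)-F(x+u')-A(x)(u-u')\|\leq\omega(r)\|u-u'\|,
\end{equation}
where $\omega(r)$, the sum of the moduli of continuity of the $a_j$, tends to $0$ as $r\to0$. In particular $f$ is Lipschitz, and so is $f^{-1}$.

\begin{proposition}\label{prop:pert}
There is $C_1>0$ such that the following hold for all small $\delta$.
\begin{enumerate}
\item[\rm(a)] Every $g\in\cU_\delta(f)$ is a bijection with $\Lip(g),\Lip(g^{-1})\leq C_1$.
\item[\rm(b)] Let $Y\subset X$ and $g_0\colon Y\to X$. If $\sup_Y\|g_0-f\|\leq\delta$ and $g_0-f$ is $\delta$-Lipschitz on $Y$, then $g_0$ extends to a map $g\in\cU_{C_1\delta}(f)$.
\end{enumerate}
\end{proposition}

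\begin{proof}
(a) Write $g\circ f^{-1}=\id+\psi$. The supremum norm and the Lipschitz constant of $\psi$ are $O(\delta)$, so only surjectivity needs proof. Given $y\in X$, the map $z\mapsto\pi(y-\psi(z))$ is a contraction of $X$. Its fixed point $z$ satisfies $P(z)(y-\psi(z)-z)=0$. Both $y$ and $z+\psi(z)$ lie in $X$ within $2\delta$ of $z$, and they have the same image in the chart at $z$. Hence they coincide.

(b) Extend each real coordinate of $g_0-f$ to a $\delta$-Lipschitz function on $X$ by McShane's theorem \cite{McS}, and truncate it at $\pm\delta$. This gives a map $\varphi$ whose supremum norm and Lipschitz constant are at most $\sqrt m\,\delta$. Then $g=\pi\circ(f+\varphi)$ extends $g_0$. The required bounds follow from
\[
g(x)-f(x)=\int_0^1D\pi\bigl(f(x)+t\varphi(x)\bigr)\varphi(x)\,dt,
\]
because $D\pi$ is bounded and Lipschitz on $U$.
\end{proof}

Let $\Lambda=\Z\times\Z^d$, and let $|k|$ be the $\ell^1$-length of $k\in\Lambda$. A vector-valued function $y$ on $\Lambda$ is also viewed as a sequence $(y_n)_{n\in\Z}$ of functions on $\Z^d$. We write $\|y\|_{p,q}$ for its norm in $\ell^p(\Z,\ell^q(\Z^d))$, and we set
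\[
\|y\|_p=\|y\|_{p,p},\qquad\|y\|_{(\beta)}=\sup_{n\in\Z}e^{-\beta|n|}\|y_n\|.
\]
The next proposition is a version of the known principle that lower bounds for localized matrices do not depend on the exponent (see \cite{ABK}, \cite{Tes}). We include a proof by the usual exponential weight argument.

\begin{proposition}\label{prop:local}
Let $D=(D(k,l))_{k,l\in\Lambda}$ be a matrix with square blocks satisfying $\|D(k,l)\|\leq Ce^{-\mu|k-l|}$, and let $K>0$. There are $\eta,K_1>0$, depending only on $C$, $\mu$, $K$ and $d$, with the following properties.
\begin{enumerate}
\item[\rm(a)] Suppose that, for some $p,q\in[1,\infty]$, we have $\|y\|_{p,q}\leq K\|Dy\|_{p,q}$ for all finitely supported $y$. Then every bounded $y$ satisfies
\begin{equation}\label{eq:pointwise}
|y(k)|\leq2K\sum_{l\in\Lambda}e^{-\eta|k-l|}|(Dy)(l)|,\qquad k\in\Lambda .
\end{equation}
In particular, $\|y\|_s\leq K_1\|Dy\|_s$ for all $s\in[1,\infty]$ and $y\in\ell^s$.
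\item[\rm(b)] Suppose that $D$ is invertible on $\ell^2$ with $\|D^{-1}\|\leq K$. Then $\|D^{-1}(k,l)\|\leq2Ke^{-\eta|k-l|}$, the matrix $D$ is invertible on $\ell^\infty$, and $\|y\|_{(\beta)}\leq K_1\|Dy\|_{(\beta)}$ for all bounded $y$ and $0\leq\beta\leq\eta/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $\eta\in(0,\mu)$ so small that
\[
C\sum_{l\in\Lambda}e^{-\mu|l|}(e^{\eta|l|}-1)\leq\frac1{2K},
\]
and let $K_1=2K\sum_le^{-\eta|l|/2}$.

(a) By approximation, the assumed inequality holds for all $y\in\ell^1$. Fix $k$, put $w(l)=e^{-\eta|k-l|}$, and let $y$ be bounded, so that $wy\in\ell^1$. Since $|w(l)-w(l')|\leq(e^{\eta|l-l'|}-1)w(l')$, Young's inequality gives
\[
\|D(wy)-wDy\|_{p,q}\leq\frac1{2K}\|wy\|_{p,q}.
\]
Therefore $|y(k)|\leq\|wy\|_{p,q}\leq2K\|wDy\|_{p,q}\leq2K\|wDy\|_1$, which is \eqref{eq:pointwise}. The last assertion follows from Young's inequality.

(b) Applying \eqref{eq:pointwise} to the columns of $D^{-1}$ gives the bound on its blocks. The identities $DD^{-1}=D^{-1}D=I$ then extend to $\ell^\infty$ by absolute convergence. The weighted estimate follows from $e^{-\beta|n|}\leq e^{\beta|n-n'|}e^{-\beta|n'|}$.
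\end{proof}

For a sequence $\bx=(x_n)_{n\in\Z}$ in $X$, consider the following operator on functions $\Lambda\to\R^m$, together with its transpose:
\[
(S_\bx v)_n=v_{n+1}-A(x_n)v_n,\qquad(S_\bx^*y)_n=y_{n-1}-A(x_n)^*y_n .
\]
Both satisfy the decay hypothesis of Proposition~\ref{prop:local}, uniformly in $\bx$. If $x_n=f^nx$ and $v_n=v_n^t+v_n^\perp$ is the splitting into tangent and normal parts at $x_n$, then
\begin{equation}\label{eq:split}
(S_\bx v)_n=\bigl((I-\cT_x)v^t\bigr)_{n+1}+v^\perp_{n+1}.
\end{equation}
We call a trajectory $\bx$ \emph{admissible} if there is $K$ such that, for every $N\geq1$ and every $w$ with $\|w\|_\infty\leq1$, the system
\begin{equation}\label{eq:finite}
v_{n+1}=A(x_n)v_n+w_n,\qquad-N\leq n<N,
\end{equation}
has a solution with $\max_{|n|\leq N}\|v_n\|\leq K$. By \eqref{eq:split}, it is enough to check this when each $w_n$ is tangent at $x_{n+1}$.

\begin{proposition}\label{prop:linear}
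If the trajectory of $x^*$ is admissible, then statement {\rm(iv)} of Theorem~\ref{thm:main} holds. Statement {\rm(iv)} implies {\rm(v)}. Statement {\rm(v)} implies that there are $\delta_0,K_0>0$ such that every $\delta_0$-pseudotrajectory $\bx$ of $f$ satisfies
\begin{equation}\label{eq:uniform}
\|y\|_\infty\leq K_0\|S_\bx^*y\|_\infty\qquad\text{for all bounded $y$}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\bx^*$ be the trajectory of $x^*$. For $\lambda\in\T$, the unitary map $(v_n)\mapsto(\lambda^nv_n)$ conjugates $\cT_x$ to $\lambda\cT_x$. Hence the spectrum and the right spectrum of $\cT_x$ are rotation invariant. On a Hilbert space, right invertibility is the same as surjectivity. By \eqref{eq:split}, statement (iv) therefore says that $S_{\bx^*}$ is onto on $\ell^2$, or equivalently that $S_{\bx^*}^*$ is bounded below on $\ell^2$.

Suppose that $\bx^*$ is admissible and $y$ is finitely supported. Choose $w$ with $\|w\|_\infty\leq1$ and $\langle w,y\rangle=\|y\|_1$. For large $N$, take a solution $v$ of \eqref{eq:finite} bounded by $K$ and extend it by zero. Then
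\begin{equation}\label{eq:dual}
\|y\|_1=\langle S_{\bx^*}v,y\rangle=\langle v,S_{\bx^*}^*y\rangle\leq K\|S_{\bx^*}^*y\|_1 .
\end{equation}
By Proposition~\ref{prop:local}(a), $S_{\bx^*}^*$ is bounded below on $\ell^2$, so (iv) holds.

Suppose that (iv) holds. The inequality $\|y\|_2\leq K\|S_\bx^*y\|_2$ then holds, with one constant $K$, for the trajectories of all translates of $x^*$. For finitely supported $y$, its right-hand side depends continuously on the initial configuration in the product topology. It thus holds for all trajectories and all such $y$. By \eqref{eq:pointwise}, the equation $S_\bx^*y=0$ has no nonzero bounded solution. Any solution of this equation has $y_{n-1}$ tangent at $x_n$, and the substitution $\xi_n=y_{n-1}$ turns it into the adjoint equation. This gives (v).

Finally, suppose that \eqref{eq:uniform} fails for every choice of $\delta_0$ and $K_0$. Then there are $(1/j)$-pseudotrajectories $\bx^j$ and functions $y^j$ with $\|y^j\|_\infty=1$ and $\|S^*_{\bx^j}y^j\|_\infty\leq1/j$. After translations of $\Lambda$, we may assume that $|y^j(0)|\geq1/2$. Along a subsequence, $\bx^j$ and $y^j$ converge pointwise to a trajectory $\bx$ and a bounded $y\neq0$. By dominated convergence $S_\bx^*y=0$, so (v) fails.
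\end{proof}

The next proposition provides the clock.

\begin{proposition}\label{prop:clock}
If $f$ has the shadowing property or is structurally stable, then there is $c>0$ such that
\begin{equation}\label{eq:clock}
\limsup_{|i|\to\infty}\bigl|(f^nx^*)_i-(f^{n'}x^*)_i\bigr|\geq c\qquad\text{whenever $n\neq n'$}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\Delta(k)=\sup_{x\in X}\|f^kx-x\|$. Then $\Delta(-k)=\Delta(k)$ and $\Delta(k+l)\leq\Delta(k)+\Delta(l)$. We claim that $\inf_{k\geq1}\Delta(k)>0$. Suppose not. By subadditivity, every positive integer then has positive multiples on which $\Delta$ is arbitrarily small. In particular, every point is recurrent under both $f$ and $f^{-1}$.

Assume first that $f$ has the shadowing property. Take distinct constant configurations $a$ and $b$, put $\epsilon=\|a-b\|/4$, and let $\delta$ correspond to $\epsilon$. Choose $k\geq1$ with $\Delta(k)\leq\delta/2$. Since $M$ is connected, there are constant configurations $b_j$, $j\in\Z$, and $J\geq1$ such that $\|b_{j+1}-b_j\|\leq\delta/2$, $b_j=a$ for $j\leq0$, and $b_j=b$ for $j\geq J$. The sequence $z_{jk+s}=f^s(b_j)$, $0\leq s<k$, is a $\delta$-pseudotrajectory. A trajectory which $\epsilon$-shadows it shows that $\Delta(jk)\geq2\epsilon$ for all $j\geq J$. This is impossible for the multiples of $Jk$.

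Assume next that $f$ is structurally stable. The constant configurations form an invariant copy of $M$, on which $f$ induces a $C^1$ diffeomorphism $\bar f$. By Pugh's general density theorem \cite{Pug}, the diffeomorphisms having a hyperbolic periodic point are $C^1$-dense among the diffeomorphisms of $M$. So there are diffeomorphisms $\psi$, arbitrarily $C^1$-close to the identity, for which $\psi\circ\bar f$ has a hyperbolic periodic orbit. The stable or the unstable manifold of this orbit contains a point outside the orbit, and that point is not recurrent in one of the two time directions. Let $\psi$ act on $X$ coordinatewise. If $\psi$ is close enough to the identity, then $\psi\circ f$ belongs to any prescribed $\cU_\delta(f)$ and is therefore conjugate to $f$. This contradicts the recurrence of all points under $f$ and $f^{-1}$, and the claim follows.

Take $0<c<\inf_{k\geq1}\Delta(k)$ and $n\neq n'$. Since $f$ is a bijection commuting with the translations, the set
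\[
\{\,x\in X:|(f^nx)_0-(f^{n'}x)_0|>c\,\}
\]
is nonempty. It is open in the product topology, which has no isolated points. Hence it contains $\tau^ix^*$ for infinitely many $i$, which proves \eqref{eq:clock}.
\end{proof}

We now construct the rule which pairs the trajectories of two nearby systems. The idea of obtaining injectivity from corrections that depend in a Lipschitz way on the whole trajectory goes back to Robbin \cite{Robb}. Our corrections approximate the least squares solution of the linearized equation. Evaluating the coefficients at the midpoint of the two sequences makes the rule symmetric.

\begin{proposition}\label{prop:link}
Suppose that \eqref{eq:uniform} holds for all $\delta_0$-pseudotrajectories of $f$. Then there are $\delta_1,K_2,\alpha>0$ and a symmetric relation $\sim$ on $X^\Z$ with the following properties.
\begin{enumerate}
\item[\rm(a)] The relation is invariant under translations of $\Lambda$ and closed under pointwise convergence.
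\item[\rm(b)] If $\bx$ is a $\delta_1$-pseudotrajectory of $f$ and $g\in\cU_{\delta_1}(f)$, then exactly one trajectory $\by$ of $g$ satisfies $\bx\sim\by$. Moreover,
\[
\sup_n\|y_n-x_n\|\leq K_2\sup_n\|x_{n+1}-g(x_n)\|.
\]
\item[\rm(c)] If $\bx,\bx'$ are trajectories of one map $g_1\in\cU_{\delta_1}(f)$, and $\by,\by'$ are the corresponding trajectories of $g$, then
\[
\|(y_0-x_0)-(y_0'-x_0')\|\leq K_2\|x_0-x_0'\|^\alpha .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
For a $\delta_0$-pseudotrajectory $\bx$, define an operator on functions $u=(v,p)\colon\Lambda\to\R^{2m}$ by
\[
L_\bx(v,p)=(v-S_\bx^*p,\;S_\bx v).
\]
By \eqref{eq:uniform} and Proposition~\ref{prop:local}(a), $S_\bx^*$ is bounded below on $\ell^2$, uniformly in $\bx$. Hence $L_\bx$ has a uniformly bounded inverse on $\ell^2$. Indeed, the unique solution of $L_\bx(v,p)=(w,w')$ is
\[
p=(S_\bx S_\bx^*)^{-1}(w'-S_\bx w),\qquad v=w+S_\bx^*p .
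\]
By Proposition~\ref{prop:local}(b), $L_\bx$ is invertible on $\ell^\infty$, and there are $K_1,\beta>0$, independent of $\bx$, such that for all bounded $u$,
\begin{equation}\label{eq:Linv}
\|u\|_\infty\leq K_1\|L_\bx u\|_\infty,\qquad\|u\|_{(\beta)}\leq K_1\|L_\bx u\|_{(\beta)}.
\end{equation}

Let $\theta>0$. By the Stone--Weierstrass theorem, there are matrices $\tilde a_j$, polynomial in finitely many coordinates and zero for all but finitely many $j$, such that $\sum_j\sup\|a_j-\tilde a_j\|\leq\theta$ on $U^{\Z^d}$. Form $\tilde A$ from the $\tilde a_j$ as $A$ was formed from the $a_j$. For some constant $C_\theta$ we have, in the operator norm on $\ell^\infty(\Z^d,\R^m)$,
\begin{equation}\label{eq:approx}
\|\tilde A(z)^*-A(z)^*\|\leq\theta,\qquad\|\tilde A(z)^*-\tilde A(z')^*\|\leq C_\theta\|z-z'\|.
\end{equation}
Let $0<\rho\leq r_0$. Declare that $\bx\sim\by$ if there is $p$ such that $\|(\by-\bx,p)\|_\infty\leq\rho$ and
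\[
y_n-x_n=p_{n-1}-\tilde A\Bigl(\frac{x_n+y_n}2\Bigr)^{*}p_n\qquad\text{for all $n\in\Z$}.
\]
Replacing $p$ by $-p$ shows that the relation is symmetric. It is translation invariant, and it is closed because $p$ ranges over a set which is compact for pointwise convergence. This proves (a).

Let $\bx$ and $g$ be as in (b), with $\delta_1\leq\delta_0$. For $u=(v,p)$ in the ball $\|u\|_\infty\leq\rho$, put
\[
\Phi_\bx(u)_n=\Bigl(v_n-p_{n-1}+\tilde A\bigl(x_n+\tfrac12v_n\bigr)^*p_n,\;\;x_{n+1}+v_{n+1}-g\bigl(\pi(x_n+v_n)\bigr)\Bigr).
\]
If $\Phi_\bx(u)=0$, then $\by=\bx+v$ has all its terms in $X$, is a trajectory of $g$, and satisfies $\bx\sim\by$. Conversely, every such trajectory comes from a zero of $\Phi_\bx$ in this ball. The $n$th term of $(\Phi_\bx-L_\bx)(u)$ is
\[
\Bigl(\bigl(\tilde A(x_n+\tfrac12v_n)-A(x_n)\bigr)^*p_n,\;\;x_{n+1}-g\bigl(\pi(x_n+v_n)\bigr)+A(x_n)v_n\Bigr).
\]
It depends on $u$ only through $u_n$. By \eqref{eq:taylor} and \eqref{eq:approx}, its Lipschitz constant in $u_n$ is at most
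\[
\theta+C_\theta\rho+\omega(\rho)+\Lip(\pi)\,\delta_1 .
\]
Choose first $\theta$, then $\rho$, and then $\delta_1$ so that this number is at most $1/(2K_1)$, so that $4K_1\delta_1\leq\rho$, and so that Proposition~\ref{prop:pert}(a) applies. Since $\|\Phi_\bx(0)\|_\infty\leq2\delta_1$, the map $u\mapsto u-L_\bx^{-1}\Phi_\bx(u)$ sends the ball into itself and contracts distances by the factor $1/2$. Thus $\Phi_\bx$ has exactly one zero $u$ in the ball, and $\|u\|_\infty\leq2K_1\|\Phi_\bx(0)\|_\infty$. This proves (b).

For (c), let $u$ and $u'$ be the zeros of $\Phi_\bx$ and $\Phi_{\bx'}$. The above Lipschitz bound holds for each $n$ separately, so it also holds in the norm $\|\cdot\|_{(\beta)}$. By \eqref{eq:Linv},
\[
\|u-u'\|_{(\beta)}\leq2K_1\|\Phi_\bx(u)-\Phi_\bx(u')\|_{(\beta)}=2K_1\|\Phi_{\bx'}(u')-\Phi_\bx(u')\|_{(\beta)}.
\]
The maps $z\mapsto\tilde A(z+\frac12v_n')^*p_n'$ and $z\mapsto g_1(z)-g(\pi(z+v_n'))$ are bounded and Lipschitz, with uniform constants. Hence, for some uniform $C_2$,
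\[
\|(\Phi_{\bx'}(u')-\Phi_\bx(u'))_n\|\leq C_2\min\{1,\|x_n-x_n'\|\}\leq C_2\bigl(C_1^{|n|}\|x_0-x_0'\|\bigr)^\alpha
\]
for every $\alpha\in(0,1]$. Choose $\alpha$ with $C_1^\alpha\leq e^\beta$. Then $\|u_0-u_0'\|\leq2K_1C_2\|x_0-x_0'\|^\alpha$, which gives (c).
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:linear}, (iv) implies (v). We prove that (i)$\Rightarrow$(ii)$\Rightarrow$(iv) and (iii)$\Rightarrow$(iv), and then that (v) implies (i), (iii) and the additional assertions.

\medskip
\emph{Necessity: {\rm(i)} implies {\rm(ii)}.} The shadowing property is preserved by conjugacies which are uniformly continuous together with their inverses. It is therefore enough to prove that $f$ itself has this property.

Let $\epsilon>0$, take $\delta$ from Definition~\ref{def:ss}, and take $c$ from Proposition~\ref{prop:clock}. Let $(z_n)$ be a $\gamma$-pseudotrajectory of $f$, where $\gamma\leq r_0$, and put $e_n=z_{n+1}-f(z_n)$. Fix $N,R\geq1$, and let $\chi_R$ be the indicator function of $\{\,i\in\Z^d:|i|\leq R\,\}$. Define configurations $w_n\in X$, $|n|\leq N$, by
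\[
w_{-N}=\chi_Rz_{-N}+(1-\chi_R)x^*,\qquad w_{n+1}=\pi\bigl(f(w_n)+\chi_Re_n\bigr).
\]
Then $\|w_{n+1}-f(w_n)\|\leq2\gamma$.

If the difference of two configurations tends to zero as $|i|\to\infty$, the same is true of their images under $f$, because $f_0$ is uniformly continuous in the product topology. By induction, $(w_n-f^{n+N}x^*)_i\to0$ as $|i|\to\infty$. By \eqref{eq:clock}, the points $w_n$ are at mutual distance at least $c$. Hence $g_0(w_n)=w_{n+1}$, $-N\leq n<N$, is a well-defined map, and on its domain
\[
\sup\|g_0-f\|\leq2\gamma,\qquad\Lip(g_0-f)\leq4\gamma/c .
\]
If $\gamma$ is small enough, independently of $N$ and $R$, Proposition~\ref{prop:pert}(b) extends $g_0$ to a map $g\in\cU_\delta(f)$. Let $h$ be a conjugacy as in Definition~\ref{def:ss}. The point $y=h^{-1}(w_0)$ satisfies $\|f^ny-w_n\|\leq\epsilon$ for $|n|\leq N$.

As $R\to\infty$, each $w_n$ converges to $z_n$ in the product topology, again by induction on $n$. By compactness, there is $y^N\in X$ with $\|f^ny^N-z_n\|\leq\epsilon$ for $|n|\leq N$. The trajectory of any limit point of $(y^N)$ in the product topology $\epsilon$-shadows $(z_n)$.

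\medskip
\emph{Necessity: {\rm(ii)} implies {\rm(iv)}.} Put $x_n=f^nx^*$. Since $f$ has the shadowing property, these points are at mutual distance at least $c$ by Proposition~\ref{prop:clock}. For small $r<c/4$, let $Y_n$ be the closed ball of radius $r$ about $x_n$ in $X$, and define
\[
g_0(z)=\kappa_{x_{n+1}}\bigl(A(x_n)(z-x_n)\bigr),\qquad z\in Y_n .
\]
The map $g_0-f$ vanishes at $x_n$. By \eqref{eq:taylor} and the properties of $\kappa$, its Lipschitz constant on $Y_n$ is at most $\theta(r)=\omega(r)+O(r)$, uniformly in $n$. So it is bounded by $\theta(r)r$. Distinct balls are at distance at least $2r$, and hence $g_0-f$ is $\theta(r)$-Lipschitz on their union. By (ii) and Proposition~\ref{prop:pert}, we can fix $r$ so small that $g_0$ extends to a bijection $g$ with the shadowing property. We may also assume that $\kappa$ is $2$-Lipschitz on all the balls where it is used. By construction,
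\begin{equation}\label{eq:linearized}
P(x_{n+1})\bigl(g(z)-x_{n+1}\bigr)=A(x_n)P(x_n)(z-x_n),\qquad z\in Y_n .
\end{equation}

Put $s=r/4$, and let $\delta$ correspond to $\epsilon=s/2$ in the shadowing property of $g$. Let $w$ be tangent with $\|w\|_\infty\leq1$, and let $v$ be any tangent solution of \eqref{eq:finite}. Suppose that $V=\max_{|n|\leq N}\|v_n\|$ exceeds $2s/\delta$. The points $z_n=\kappa_{x_n}(sv_n/V)$, $|n|\leq N$, satisfy
\[
\|z_n-x_n\|\leq r/2,\qquad\|z_{n+1}-g(z_n)\|\leq2s/V<\delta .
\]
Continue this finite sequence in both directions by iterating $g$ and $g^{-1}$, and let $(y_n)$ be a trajectory of $g$ which $\epsilon$-shadows the result. For $|n|\leq N$ we have $y_n\in Y_n$. By \eqref{eq:linearized}, the vectors $u_n=P(x_n)(y_n-x_n)$ solve \eqref{eq:finite} with $w=0$, and
\[
\|u_n-sv_n/V\|=\|P(x_n)(y_n-z_n)\|\leq s/2 .
\]
Thus $v-(V/s)u$ is a tangent solution of \eqref{eq:finite} bounded by $V/2$. After finitely many repetitions we reach a solution bounded by $2s/\delta$. This constant depends neither on $N$ nor on $w$. So the trajectory of $x^*$ is admissible, and (iv) follows from Proposition~\ref{prop:linear}.

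\medskip
\emph{Necessity: {\rm(iii)} implies {\rm(iv)}.} We use the linearization argument of Pilyugin and Tikhomirov \cite{PiTi}. Let $x_n$, $w$ and $N$ be as above, let $v$ be any tangent solution of \eqref{eq:finite}, and let $L$ be the Lipschitz shadowing constant. For small $t>0$, put
\[
z_n=\pi(x_n+tv_n)=x_n+tv_n+O(t^2),\qquad|n|\leq N .
\]
By \eqref{eq:taylor}, $\|z_{n+1}-f(z_n)\|\leq t+o(t)\leq2t$. Hence some trajectory $(y_n)$ of $f$ satisfies $\|y_n-z_n\|\leq2Lt$ for $|n|\leq N$. The vectors $u_n=(y_n-x_n)/t$ satisfy, as $t\to0$,
\[
\|u_n-v_n\|\leq2L+o(1),\qquad u_{n+1}=A(x_n)u_n+o(1).
\]
The exact solution $\tilde u$ of the homogeneous system with $\tilde u_{-N}=u_{-N}$ differs from $u$ by $o(1)$. For small $t$, the sequence $v-\tilde u$ therefore solves \eqref{eq:finite} and is bounded by $2L+1$. Proposition~\ref{prop:linear} again gives (iv).

\medskip
\emph{Sufficiency.} Suppose that (v) holds. By Proposition~\ref{prop:linear}, the hypothesis of Proposition~\ref{prop:link} is satisfied. Part (b) of that proposition with $g=f$ gives (iii).

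Let $g\in\cU_{\delta_1}(f)$. Every trajectory of $f$ is related to exactly one trajectory of $g$. Every trajectory of $g$ is a $\delta_1$-pseudotrajectory of $f$, so it is related to exactly one trajectory of $f$. Since $\sim$ is symmetric, it defines a bijection between the two sets of trajectories. Both $f$ and $g$ are bijective, so we may identify trajectories with their terms at time $0$ and obtain a bijection $h\colon X\to X$.

The invariance of $\sim$ under time translations gives $h\circ f=g\circ h$. Part (b) gives $\sup\|h-\id\|\leq K_2\sup\|g-f\|$. Part (c), applied in both directions, shows that $h-\id$ and $h^{-1}-\id$ are $\alpha$-H\"older. As $X$ is bounded, so are $h$ and $h^{-1}$. This proves (i).

If $g$ commutes with the translations, then so does $h$, by part (a) and uniqueness. If $g$ is continuous in the product topology, then it is a homeomorphism in that topology, and part (a) shows that the graph of $h$ is closed. By compactness, $h$ and $h^{-1}$ are then continuous in the product topology.
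\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:measure}]
We use the standard count of dimensions per site. Write $S_x$ for the operator $S_\bx$ on $\ell^2(\Lambda,\R^m)$ along the trajectory of $x$. By Theorem~\ref{thm:main} and Propositions~\ref{prop:linear} and~\ref{prop:local}, the spectra of all the operators $S_xS_x^*$ lie in one compact subinterval of $(0,\infty)$. Put
\[
R_x=S_x^*(S_xS_x^*)^{-1},\qquad\Pi_x=I-R_xS_x .
\]
Then $S_xR_x=I$, and $\Pi_x$ is the orthogonal projection onto the kernel of $S_x$. Approximating $1/t$ by polynomials on that interval, we see that the blocks of $R_x$ and $\Pi_x$ are uniformly bounded and continuous in $x$ in the product topology.

Let $(n,i)\in\Lambda$ act on $X$ by $f^n\tau^i$. Replacing $x$ by its image under $l\in\Lambda$ shifts both indices of all these matrices by $l$. By the invariance of $\nu$ and the summability of the blocks of $S_x$,
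\begin{align*}
\int\tr(R_xS_x)(0,0)\,d\nu&=\sum_{l\in\Lambda}\int\tr\bigl(R_x(0,l)S_x(l,0)\bigr)\,d\nu\\
&=\sum_{l\in\Lambda}\int\tr\bigl(S_x(0,-l)R_x(-l,0)\bigr)\,d\nu=\int\tr(S_xR_x)(0,0)\,d\nu=m .
\end{align*}
So the continuous nonnegative function $\tr\Pi_x(0,0)$ has integral zero and vanishes on the support of $\nu$. The support is invariant under $\Lambda$, and hence all diagonal blocks of $\Pi_x$ vanish there. This forces $\Pi_x=0$, so $S_x$ is invertible. By \eqref{eq:split}, $I-\cT_x$ is invertible, and the rotation invariance of $\sigma(\cT_x)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lp}]
We use the previous notation with $X=E$, $\pi=\id$ and $A=Df$, and with $\|\cdot\|$ the norm of $E$. Estimate \eqref{eq:taylor} holds because $Df$ is uniformly continuous. Proposition~\ref{prop:pert}(a) holds by the contraction principle.

Every trajectory of $f$ is admissible in the norm of $E$, with one constant $K$. Under Lipschitz shadowing, this follows from the argument given for (iii)$\Rightarrow$(iv). Under generalized hyperbolicity, a bounded solution is
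\[
v_n=\sum_{k<n}Df^{n-k-1}(x_{k+1})\,w_k^s-\sum_{k\geq n}Df^{n-k-1}(x_{k+1})\,w_k^u,
\]
where $w_k=w_k^s+w_k^u$ is the splitting at $x_{k+1}$. As in \eqref{eq:dual}, we obtain $\|y\|_{1,q}\leq K\|S_\bx^*y\|_{1,q}$ for finitely supported $y$, where $1/p+1/q=1$. Hence \eqref{eq:pointwise} holds for $D=S_\bx^*$, uniformly over all trajectories.

Let $\bz$ be a $\delta_0$-pseudotrajectory, let $k=(n,i)\in\Lambda$, and let $\bx$ be the trajectory with $x_n=z_n$. For bounded $y$, \eqref{eq:pointwise} gives
\[
|y(k)|\leq K_1\|S_\bz^*y\|_\infty+2K\sum_{l\in\Lambda}e^{-\eta|k-l|}\bigl|\bigl((S_\bx^*-S_\bz^*)y\bigr)(l)\bigr|.
\]
On a time interval of any fixed length about $n$, the sequences $\bx$ and $\bz$ differ by $O(\delta_0)$. The entries of $Df$ decay exponentially and have a common modulus of continuity. So the second term is at most $\frac12\|y\|_\infty$ if $\delta_0$ is small, independently of $\bz$ and $k$. This proves \eqref{eq:uniform}, and therefore the matrices $L_\bz^{-1}$ decay exponentially, uniformly in $\bz$. By Young's inequality, $L_\bz$ is invertible on $\ell^\infty(\Z,E\times E)$, and \eqref{eq:Linv} holds with the spatial supremum norm replaced by the $\ell^p$-norm.

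To obtain $\tilde A$, discard the blocks of $Df$ with $|i-j|>R$. Replace each scalar entry $a$ of the remaining blocks by the $b$-Lipschitz function
\[
x\mapsto\inf_{z\in E}\bigl(a(z)+b\|x-z\|\bigr).
\]
If $R$ and then $b$ are large, \eqref{eq:approx} holds in the operator norm on $E$. Define $\sim$ as before, using the norm of $\ell^\infty(\Z,E\times E)$. It is symmetric and invariant under time translations. The proofs of parts (b) and (c) of Proposition~\ref{prop:link} used only \eqref{eq:taylor}, \eqref{eq:Linv}, \eqref{eq:approx} and Proposition~\ref{prop:pert}(a), so they apply unchanged. As in the sufficiency part above, each $g\in\cU_{\delta_1}(f)$ is conjugate to $f$ by a bijection $h$ such that $\sup\|h-\id\|\leq K_2\sup\|g-f\|$ and both $h-\id$ and $h^{-1}-\id$ are H\"older. Hence $f$ is structurally stable.
\end{proof}

\end{document}
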